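\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Ph}{\vec{\Phi}}
\newcommand{\Ps}{\vec{\Psi}}
\newcommand{\V}{\vec{V}}
\newcommand{\vH}{\vec{H}}
\newcommand{\II}{\vec{\mathbb{I}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\vg}{\,d\mathrm{vol}_g}

\begin{document}

\title{On the Regularity and Compactness of Hamiltonian Willmore Surfaces}
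\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $W^{2,2}$ conformal Lagrangian immersion into $\C^2$ is real-analytic as soon as it is stationary for the Willmore energy under Hamiltonian deformations. No minimising property is assumed. The proof reduces the sixth order Euler--Lagrange equation to a second order system. The same system gives the energy identity for sequences of closed solutions with bounded energy and non-degenerating conformal class. We also exhibit tori which are critical under all Lagrangian deformations and are not Willmore surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{minicozzi}, Minicozzi began the study of the Willmore energy on Lagrangian surfaces. Let $\Sigma$ be an oriented surface and let $\Ph:\Sigma\to\C^2$ be an immersion, with induced metric $g$, second fundamental form $\II$ and mean curvature $\vH=\frac12\mathrm{tr}_g\II$. We call $\Ph$ Lagrangian if the symplectic form $\s{i\,\cdot}{\cdot}$ pulls back to zero. Its Lagrangian angle $\beta:\Sigma\to\R/2\pi\mathbb{Z}$ is then defined by $\Ph^*(dz_1\wedge dz_2)=e^{i\beta}d\mathrm{vol}_g$, and
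\begin{equation}\label{energy}
2\vH=i\,d\Ph(\nabla_g\beta),\qquad W(\Ph)=\int_\Sigma|\vH|^2\vg=\frac14\int_\Sigma|d\beta|_g^2\vg .
\end{equation}
Following Luo and Wang \cite{luowang}, we say that $\Ph$ is \emph{Hamiltonian Willmore} if it is critical for $W$ under Hamiltonian deformations. If $C(X,Y,Z)=\s{\II(X,Y)}{i\,d\Ph(Z)}$ is the cubic form, the Euler--Lagrange equation reads
\begin{equation}\label{EL}
d*\gamma=0,\qquad\text{where}\quad \gamma=d\Delta_g\beta+C(\nabla_g\beta,\nabla_g\beta,\,\cdot\,)-\frac12|d\beta|_g^2\,d\beta .
\end{equation}
For the graph of $\nabla u$, this is a quasilinear equation of order six in $u$.

Without the Lagrangian constraint, the analysis of $W$ was developed in two stages. Simon \cite{simon} and Bauer--Kuwert \cite{bauerkuwert} first constructed smooth minimisers. For tori, these were identified by Marques--Neves \cite{marquesneves} in $\R^3$ and very recently by Ni--Wang \cite{niwang} in all codimensions. The second stage concerns arbitrary critical points. Rivi\`ere \cite{riviere1} wrote the Willmore equation in divergence form and proved that its weak solutions are smooth. Bernard--Rivi\`ere \cite{bernardriviere} then proved the energy identity when the conformal class stays bounded (see \cite{laurainriviere} for degenerating classes).

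With the constraint, the first stage is now complete for tori.

\begin{theorem*}[Minicozzi \cite{minicozzi}, Lee--Yeon \cite{leeyeon}]
The infimum of $W$ among Lagrangian tori in $\C^2$ is attained by a smooth embedded torus. It is equal to $2\pi^2$, and the minimiser is the Clifford torus.
\end{theorem*}

For general critical points, the closest work is \cite{luowang}, which contains curvature estimates and a gap theorem for solutions that are assumed to be smooth. To our knowledge, the two basic questions of the second stage have remained open. Are weak solutions of \eqref{EL} smooth? Can a sequence of solutions lose energy in the necks between its bubbles?

The results of \cite{riviere1,bernardriviere} do not apply here. The constraint is pointwise, so its Lagrange multiplier is a function, and this function has no \emph{a priori} regularity. One cannot work with the potential $u$ either, since the tangent planes of a $W^{2,2}$ immersion need not be continuous. In this article we answer both questions, the second one under the assumption on the conformal class made in \cite{bernardriviere}.

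\section{Main results}

We write $D_r(x)$ for discs in $\R^2$, $D_r=D_r(0)$ and $D=D_1$. Unless they carry the index $g$, the operators $\nabla$ and $\Delta$ are the flat ones of a conformal chart.

\begin{defi}
Let $\Sigma$ be a Riemann surface. A \emph{weak immersion} is a map $\Ph\in W^{2,2}_{\mathrm{loc}}(\Sigma,\C^2)$ such that $\s{\partial_k\Ph}{\partial_l\Ph}=e^{2\lambda}\delta_{kl}$ in every conformal chart, with $\lambda\in L^\infty_{\mathrm{loc}}$.

A Lagrangian weak immersion is \emph{Hamiltonian Willmore} if
\[
\frac{d}{dt}\Big|_{t=0}W\big(\varphi^h_t\circ\Ph|_U\big)=0
\]
for all open sets $U\Subset\Sigma$ and all $h\in C_c^\infty(\C^2)$ vanishing near $\Ph(\partial U)$. Here $\varphi_t^h$ is the flow of $i\nabla h$.
\end{defi}

Conformality is no restriction, because Lipschitz immersions with $\II\in L^2$ admit such parametrisations (\cite{mullersverak,helein,riviere2}, see also \cite{kuwertli}). For a closed embedded surface, the definition just says that $W$ is stationary under ambient Hamiltonian flows.

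\begin{main}\label{ta}
Every Hamiltonian Willmore weak immersion $\Ph:\Sigma\to\C^2$ is real-analytic and solves \eqref{EL}. Near each point there is a real-analytic map $\Ps$ with values in $\C^2$ such that, in a conformal chart,
\begin{equation}\label{system}
\Delta\beta=\s{\partial_1\Ps}{\partial_2\Ph},\qquad \Delta\Ph=i\,\nabla\beta\cdot\nabla\Ph,\qquad \Delta\Ps=i\,\nabla\beta\cdot\nabla\Ps .
\end{equation}
\end{main}

This comes with an estimate which is linear in the mean curvature.

\begin{main}\label{tb}
For every $M>0$ there are constants $\e_0>0$ and $C_1,C_2,\dots$ with the following property. If $\Ph:D\to\C^2$ is a Hamiltonian Willmore weak immersion such that
\begin{equation}\label{small}
\|\lambda\|_{L^\infty(D)}\le M,\qquad \|\nabla^2\Ph\|_{L^2(D)}\le\e_0,
\end{equation}
then for all $m\ge1$ we have $|\nabla^m\Ph|\le C_m$ and $|\nabla^m\beta|\le C_m\|\nabla\beta\|_{L^2(D)}$ on $D_{1/8}$.
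\end{main}

\begin{main}\label{tc}
Let $\Sigma$ be a closed connected oriented surface and let $\Ph_k:\Sigma\to\C^2$ be Hamiltonian Willmore immersions with $\sup_kW(\Ph_k)<\infty$. Assume that their conformal classes stay in a compact subset of the moduli space. Then, up to a subsequence and to reparametrisations, there are finite sets $S_0\subset\Sigma$ and $S_1,\dots,S_q\subset\C$, and Hamiltonian Willmore immersions
\[
\Ph_\infty:\Sigma\setminus S_0\to\C^2,\qquad \vec B_j:\C\setminus S_j\to\C^2\quad(1\le j\le q),
\]
with the following properties.
\begin{itemize}
\item[(1)] After translations and dilations of $\C^2$, the maps $\Ph_k$ converge to $\Ph_\infty$ in $C^\infty_{\mathrm{loc}}(\Sigma\setminus S_0)$.
\item[(2)] For each $j$ there are $x_k^j$ and $r_k^j\to0$ such that, in conformal charts and after translations and dilations of $\C^2$, the maps $\Ph_k(x_k^j+r_k^j\,\cdot\,)$ converge to $\vec B_j$ in $C^\infty_{\mathrm{loc}}(\C\setminus S_j)$.
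\item[(3)] We have $\displaystyle\lim_{k\to\infty}W(\Ph_k)=W(\Ph_\infty)+\sum_{j=1}^qW(\vec B_j)$.
\end{itemize}
\end{main}

\begin{remark}
Inversions do not preserve the Lagrangian condition, so we do not use them, and the limits may have ends. We do not know whether the assumption on the conformal classes can be removed.
\end{remark}

A product of two circles with different radii is Hamiltonian Willmore and is not Willmore. The next result shows that the multiplier can be non-trivial even when all Lagrangian deformations are allowed.

\begin{main}\label{td}
Let $m\ne n$ be positive integers. The Lagrangian torus
\begin{equation}\label{torus}
\Ph(x,y)=\left(\frac{e^{imx}\cos y}{\sqrt m},\frac{e^{inx}\sin y}{\sqrt n}\right),\qquad (x,y)\in(\R/2\pi\mathbb{Z})^2,
\end{equation}
is critical for $W$ under all Lagrangian deformations, and it is not a Willmore surface.
\end{main}

\begin{remark}
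These tori are already known as Hamiltonian stationary self-shrinkers \cite{leewang,castrolerma}.
\end{remark}

The proofs of Theorems \ref{ta}, \ref{tb} and \ref{tc} rest on one construction. We prescribe the variation $\psi$ of the angle, keep the conformal structure fixed, and recover the variation of $\Ph$ from a linear first order equation. On such a variation, the first derivative of $W$ reduces to $\frac12\int\nabla\beta\cdot\nabla\psi$. The only other contribution comes from the region where the variation is cut off. There the linear equation is homogeneous, and its solutions are controlled by weak norms.

The quaternionic form of the linear equation is taken from \cite{bflpp,heleinromon}. Treating the coefficient of a Dirac operator as the unknown of the Willmore problem is an idea found in \cite{schmidt}. The use of conservation laws in necks follows the general strategy of \cite{bernardriviere}.

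\section{The first derivative of the Willmore energy}

\subsection{Quaternionic notation}

Identify $(z_1,z_2)\in\C^2$ with $z_1+z_2j\in\Hq$, so that the complex structure is left multiplication by $i$. Let $\Ph:D\to\C^2$ be a Lagrangian weak immersion. The matrix $e^{-\lambda}(\partial_1\Ph,\partial_2\Ph)$ is unitary and of class $W^{1,2}_{\mathrm{loc}}$. Its determinant is $e^{i\beta}$ for some real function $\beta\in W^{1,2}_{\mathrm{loc}}(D)$. As $j(z_1,z_2)=(-\bar z_2,\bar z_1)$, we get
\begin{equation}\label{NR}
\partial_2\Ph=N\,\partial_1\Ph=\partial_1\Ph\,R,\qquad\text{where}\quad N=e^{i\beta}j,\quad R=(\partial_1\Ph)^{-1}\partial_2\Ph .
\end{equation}
Both $N$ and $R$ take values in the unit sphere $S^2\subset\mathrm{Im}\,\Hq$, and $Ni=-iN$. They are smooth functions of the oriented tangent plane, so
\[
|\nabla N|+|\nabla R|\le Ce^{\lambda}|\II|_g\le Ce^{-\lambda}|\nabla^2\Ph| .
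\]

For an $S^2$-valued map $S$ we set $\D_Su=\partial_2u-S\,\partial_1u$. If $\V\in W^{1,2}$ and $\D_N\V=F$, then $\partial_1\V=-N\partial_2\V+NF$. Therefore
\begin{equation}\label{second}
\Delta\V=\partial_2N\,\partial_1\V-\partial_1N\,\partial_2\V+\partial_1(NF)+\partial_2F .
\end{equation}
Since $\nabla N=i\nabla\beta\,N$, this becomes $\Delta\V=i\nabla\beta\cdot\nabla\V$ when $F=0$.

For $\Hq$-valued $1$-forms, write $\langle\alpha\wedge\sigma\rangle=(\s{\alpha_1}{\sigma_2}-\s{\alpha_2}{\sigma_1})\,dx$, where $dx=dx_1\wedge dx_2$. Repeated indices are summed.

\begin{lemma}\label{algebra}
Let $\psi$ be a real function. A $1$-form $\sigma$ satisfies $\sigma_2-N\sigma_1=\psi\,i\partial_2\Ph$ if and only if
\begin{equation}\label{sigma}
\sigma=d\Ph\,a+\frac{\psi}{2}\,i\,d\Ph
\end{equation}
for some $\Hq$-valued function $a$. In this case the following statements hold.
\begin{itemize}
\item[(1)] We have $\s{\sigma_k}{i\partial_k\Ph}=e^{2\lambda}\psi$, and $T_{kl}\s{\sigma_k}{\partial_l\Ph}=0$ for every trace-free symmetric matrix $T$.
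\item[(2)] If $\D_N\Ps=0$, then $\langle i\,d\Ps\wedge\sigma\rangle=\psi\,\s{\partial_1\Ps}{\partial_2\Ph}\,dx$. In particular $\langle i\,d\Ph\wedge\sigma\rangle=0$.
\item[(3)] If $\psi$ is smooth and $a\in W^{1,4/3}_{\mathrm{loc}}$, then $\sigma$ is closed if and only if
\begin{equation}\label{eqa}
\D_Ra=F_\psi:=\tfrac12(\partial_1\Ph)^{-1}i\big(\partial_1\psi\,\partial_2\Ph-\partial_2\psi\,\partial_1\Ph\big).
\end{equation}
Moreover $|F_\psi|=\frac12|\nabla\psi|$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\frac\psi2\,i\,d\Ph$ solves the equation, because $Ni=-iN$. The solutions of the homogeneous equation are the forms $(p,Np)$, and we can write $p=\partial_1\Ph\,a$. This proves \eqref{sigma}.

Multiplication by $N$ is orthogonal and skew-symmetric, and it anticommutes with $i$. Hence, for all $p,q\in\Hq$,
\begin{gather*}
\s{Np}{iNq}=-\s{p}{iq},\qquad \s{ip}{Nq}=\s{iNp}{q},\\
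\s{Np}{Nq}=\s{p}{q},\qquad \s{p}{Nq}=-\s{Np}{q}.
\end{gather*}
These identities show that $d\Ph\,a$ contributes nothing to the expressions in (1) and (2). The contribution of $\frac\psi2\,i\,d\Ph$ follows from $\s{i\partial_k\Ph}{\partial_l\Ph}=0$ and $\s{\partial_2\Ps}{\partial_1\Ph}=-\s{\partial_1\Ps}{\partial_2\Ph}$.

Finally, $W^{1,4/3}_{\mathrm{loc}}\subset L^4_{\mathrm{loc}}$, so the product rule applies. It gives $d\sigma=-d\Ph\wedge da-\frac i2\,d\Ph\wedge d\psi$, and (3) follows from \eqref{NR}.
\end{proof}

\subsection{The weak formulation}

Let $X(\Omega)=W^{2,2}\cap W^{1,\infty}(\Omega)$. Formula \eqref{energy} holds for every Lagrangian map in $X$ with uniformly non-degenerate metric, conformal or not. Indeed, differentiating the Lagrangian condition shows that $\s{\partial_{kl}\Ph}{i\partial_m\Ph}$ is totally symmetric. Differentiating $\det(\partial_1\Ph,\partial_2\Ph)$ then gives $\partial_k\beta=g^{lm}\s{\partial_{kl}\Ph}{i\partial_m\Ph}=2\s{\vH}{i\partial_k\Ph}$.

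Consider a path of such maps which is $C^1$ in $X$ and starts from the conformal map $\Ph$ with velocity $\V$. For example, one can take $\varphi_t^h\circ\Ph$. The derivatives at $t=0$ of the angle and of the metric are
\[
b(\V)=e^{-2\lambda}\s{\partial_k\V}{i\partial_k\Ph}\qquad\text{and}\qquad \s{\partial_k\V}{\partial_l\Ph}+\s{\partial_l\V}{\partial_k\Ph}.
\]
By \eqref{energy}, the derivative of $W$ is therefore $\frac12\ell(\V)$, where
\begin{equation}\label{ell}
\ell(\V)=\int\Big(\nabla\beta\cdot\nabla b(\V)-e^{-2\lambda}T_{kl}\s{\partial_k\V}{\partial_l\Ph}\Big)dx,\qquad T_{kl}=\partial_k\beta\,\partial_l\beta-\tfrac12|\nabla\beta|^2\delta_{kl}.
\end{equation}
We take \eqref{ell} as the definition of $\ell(\V)$ for all compactly supported $\V\in X$. If \eqref{small} holds with $\e_0\le1$, then the integral of the absolute value of the integrand over an open set $\Omega\subset D$ is at most
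\begin{equation}\label{ellbound}
C(M)\,\|\nabla\beta\|_{L^2(D)}\|\V\|_{X(\Omega)}.
\end{equation}

\subsection{A conservation law for smooth solutions}

We use the convention $*dx_1=dx_2$ and $*dx_2=-dx_1$.

\begin{prop}\label{conservation}
A smooth Lagrangian immersion is Hamiltonian Willmore if and only if it solves \eqref{EL}. Assume that this holds on a disc, and write $\gamma=*d\phi$. Then there is a smooth map $\Ps$ on this disc such that
\begin{equation}\label{psi1}
\D_N\Ps=0,\qquad \Delta\beta=\s{\partial_1\Ps}{\partial_2\Ph},
\end{equation}
and, in every conformal chart,
\begin{equation}\label{psi2}
|\nabla\Ps|\le Ce^{-\lambda}\big(|\Delta\beta|+|\nabla\beta|^2\big)+Ce^{\lambda}|\phi| .
\end{equation}
\end{prop}

\begin{proof}
Let $\V$ be smooth and compactly supported. If $\V$ is tangential, it is the velocity of a reparametrisation, so $\ell(\V)=0$. If $\V=i\,d\Ph(Y)$ is normal, then $b(\V)=\mathrm{div}_gY$ and $\s{\partial_k\V}{\partial_l\Ph}=-C(\partial_k,\partial_l,Y)$. As $\mathrm{tr}_gC=d\beta$, we obtain in both cases
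\begin{equation}\label{ellgamma}
\ell(\V)=\int\big\langle\gamma,\s{\V}{i\,d\Ph}\big\rangle_g\vg .
\end{equation}
For $\V=i\nabla h\circ\Ph$ we have $\s{\V}{i\,d\Ph}=d(h\circ\Ph)$. Every smooth function with small support can be written as $h\circ\Ph$, and the first claim follows.

Now substitute $\gamma=*d\phi$ in \eqref{ellgamma}, integrate by parts there and in \eqref{ell}, and compare the results. We find $\int\s{\partial_k\V}{S_k}\,dx=0$ for all $\V$, where
\[
S=e^{-2\lambda}\big(\Delta\beta\;i\,d\Ph+T_{kl}\,\partial_l\Ph\,dx_k\big)+\phi\;i*d\Ph .
\]
This $1$-form does not depend on the chart, and we have shown that $d*S=0$. Define $\Ps$ by $d\Ps=i*S$, that is, $\partial_1\Ps=-iS_2$ and $\partial_2\Ps=iS_1$. Each of the three terms of $S$ satisfies $S_2=-NS_1$, which gives $\D_N\Ps=0$. Furthermore $\s{\partial_1\Ps}{\partial_2\Ph}=\s{S_2}{i\partial_2\Ph}=\Delta\beta$. The bound \eqref{psi2} is immediate.
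\end{proof}

\section{Variations with prescribed Lagrangian angle}

In this section $\Ph:D\to\C^2$ is a Hamiltonian Willmore weak immersion satisfying \eqref{small}, and constants depend on $M$. We extend $N$ and $R$ to $\R^2$ by reflection in the unit circle, which doubles their Dirichlet energies. We choose $\e_0\le1$ so small that Lemma \ref{CR} of the Appendix applies to both extensions.

Decreasing $\e_0$, we may also assume that $\Ph$ is bi-Lipschitz. To see this, let $x,y\in D$ and let $A$ be the mean of $d\Ph$ on $D\cap D_{2|x-y|}(x)$. The Poincar\'e inequality gives $|Av|\ge(e^{-M}-C\e_0)|v|$ for all $v\in\R^2$. The embedding $W^{2,2}\subset C^0$ gives $|\Ph(x)-\Ph(y)-A(x-y)|\le C\e_0|x-y|$. Hence
\begin{equation}\label{bilip}
C^{-1}|x-y|\le|\Ph(x)-\Ph(y)|\le C|x-y| .
\end{equation}

\subsection{Approximation by ambient Hamiltonians}

The variations that we need are not restrictions of smooth vector fields. The next result shows that they are nevertheless admissible. Its proof uses averaged Taylor polynomials, in the spirit of Whitney's extension theorem \cite{whitney}.

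\begin{prop}\label{density}
Let $\V$ and $f$ belong to $X_{\mathrm{loc}}(D)$ and satisfy $df=\s{\V}{i\,d\Ph}$. Let $\chi\in C_c^\infty(\C^2)$ vanish near $\Ph(\overline D\setminus D_{3/4})$. Then
\[
\ell\big(\chi(\Ph)\,\V+f\,i\nabla\chi(\Ph)\big)=0 .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: A jet of order two.} Set $G=-i\V$, so that $df=\s{G}{d\Ph}$. Let $P$ be the orthogonal projection of $\R^4$ onto the tangent plane, and let $Q=e^{-2\lambda}\s{\partial_k\Ph}{\cdot\,}\,\partial_kG$. Then $Q\partial_k\Ph=\partial_kG$ and $QP=Q$. The matrix $PQ$ is symmetric, because $\s{G}{d\Ph}$ is closed. Therefore $B=Q+Q^t-PQ$ is symmetric, belongs locally to $W^{1,2}\cap L^\infty$, and satisfies $B\,\partial_k\Ph=\partial_kG$.

For $x\in D$, define a polynomial on $\R^4$ by
\[
p_x(y)=f(x)+\s{G(x)}{y-\Ph(x)}+\tfrac12\big\langle B(x)(y-\Ph(x)),y-\Ph(x)\big\rangle .
\]
When we differentiate in $x$, all terms but one cancel:
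\begin{equation}\label{dp}
\partial_{x_k}p_x(y)=\tfrac12\big\langle\partial_kB(x)(y-\Ph(x)),y-\Ph(x)\big\rangle .
\end{equation}

\textbf{Step 2: Averaging.} Let $\eta\ge0$ be smooth, supported in the unit ball of $\R^4$, and equal to $1$ on the ball of radius $1/2$. For small $t>0$ set
\[
h_t(y)=\int_{D_{15/16}}\kappa_t(x,y)\,p_x(y)\,dx,\qquad \kappa_t(x,y)=\frac{\eta\big((y-\Ph(x))/t\big)}{\int_{D_{15/16}}\eta\big((y-\Ph(x'))/t\big)\,dx'} .
\]
The function $h_t$ is smooth near $\Ph(\overline D_{7/8})$.

Fix $x_0\in\overline D_{7/8}$ and $y=\Ph(x_0)$. By \eqref{bilip}, the functions $\nabla_y^m\kappa_t(\cdot,y)$ are supported in $D'=D_{Ct}(x_0)$ and bounded by $Ct^{-2-m}$, for $0\le m\le3$. Let $\bar p$ be the mean of the polynomials $p_x$ over $D'$, and let $\omega_t(x_0)$ be the mean of $|\nabla B|$ over $D'$. By \eqref{dp} and the Poincar\'e inequality in $x$,
\[
t^{-2}\int_{D'}\big|\nabla_y^m(p_x-\bar p)(y)\big|\,dx\le Ct^{3-m}\omega_t(x_0)\qquad(0\le m\le2).
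\]
As $\int\kappa_t\,dx=1$ identically, we have $h_t-\bar p=\int\kappa_t\,(p_x-\bar p)\,dx$ near $y$. The Leibniz rule now gives
\begin{equation}\label{ht}
\big|\nabla^m(h_t-\bar p)(\Ph(x_0))\big|\le Ct^{3-m}\omega_t(x_0)\qquad(0\le m\le3).
\end{equation}

\textbf{Step 3: Limit as $t\to0$.} The functions $\omega_t$ are bounded in $L^2(D_{7/8})$, and $t\omega_t\le C\|\nabla B\|_{L^2(D')}$ is uniformly bounded. Also $\nabla^3\bar p=0$, and $\nabla^2\bar p$ is the mean of $B$ over $D'$. So \eqref{ht} has the following consequences on $D_{7/8}$:
\begin{itemize}
\item $h_t\circ\Ph\to f$ and $\nabla h_t\circ\Ph\to G$ uniformly;
\item $\nabla^2h_t\circ\Ph$ is uniformly bounded and tends to $B$ in $L^2$;
\item $\nabla^3h_t\circ\Ph$ is bounded in $L^2$.
\end{itemize}
Hence $\V_t=i\nabla(\chi h_t)\circ\Ph$ is bounded in $X(D_{7/8})$ and converges in $W^{1,2}$ to $\chi(\Ph)\V+f\,i\nabla\chi(\Ph)$.

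Multiplying $\chi h_t$ by a cut-off equal to $1$ near $\Ph(\overline D_{7/8})$, we get an admissible Hamiltonian for $U=D_{7/8}$. Thus $\ell(\V_t)=0$. The first term of \eqref{ell} passes to the limit because $b(\V_t)$ converges weakly in $W^{1,2}$. The second one passes to the limit by dominated convergence, since $T\in L^1$.
\end{proof}

\subsection{Local estimates for the linearised equation}

\begin{lemma}\label{linear}
Let $\Omega\subset D$ be open and let $\psi\in C^\infty(\Omega)$. If $\V\in W^{1,2}(\Omega,\Hq)$ solves $\D_N\V=\psi\,i\partial_2\Ph$, then $\V\in X_{\mathrm{loc}}(\Omega)$. If $\psi=0$ and $\Omega'\Subset\Omega$, then
\[
\|\nabla\V\|_{L^\infty(\Omega')}+\|\nabla^2\V\|_{L^2(\Omega')}\le C(M,\Omega,\Omega')\|\nabla\V\|_{L^2(\Omega)} .
\]
\end{lemma}

\begin{proof}
All spaces below are local. Lemma \ref{CR}(2) gives $\nabla\V\in L^4$. By \eqref{second} we then have $\Delta\V\in L^{4/3}$, so $\V\in W^{2,4/3}$. Write $\sigma=d\V$ in the form \eqref{sigma}. The function
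\[
a=(\partial_1\Ph)^{-1}\big(\partial_1\V-\tfrac\psi2\,i\partial_1\Ph\big)
\]
belongs to $W^{1,4/3}$. By Lemma \ref{algebra}(3), it solves \eqref{eqa}, whose right-hand side is bounded. A second application of Lemma \ref{CR}(2), now with $S=R$, gives $a\in W^{1,4}\subset L^\infty$. By \eqref{sigma}, $d\V\in W^{1,2}\cap L^\infty$.

If $\psi=0$, each of these steps is a linear interior estimate. We apply them on nested discs to $\V$ minus its mean, and we cover $\Omega'$ by finitely many such discs.
\end{proof}

\subsection{Proof of Theorems \ref{ta} and \ref{tb}}

\begin{proof}
\textbf{Step 1: The main estimate.} Set $A=D_{7/8}\setminus\overline D_{1/2}$ and $A'=D\setminus\overline D_{1/4}$. Let $\G$ be the inverse of $\D_N$ given by Lemma \ref{CR}(1). For $\psi\in C_c^\infty(D_{1/4})$, define $\V$ by $\nabla\V=\G(\psi\,i\partial_2\Ph)$ and $\int_A\V=0$. By Lemma \ref{linear}, $\V\in X_{\mathrm{loc}}(D)$.

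The form $\s{\V}{i\,d\Ph}$ is closed by Lemma \ref{algebra}(2). Hence it equals $df$ for some $f\in X_{\mathrm{loc}}(D)$ with $\int_Af=0$. As $\psi=0$ on $A'$, Lemma \ref{linear} and the Poincar\'e inequality give
\[
\|\V\|_{X(A)}+\|f\|_{X(A)}\le C\|\nabla\V\|_{L^2(A')} .
\]
Thanks to \eqref{bilip}, we can choose $\chi$ as in Proposition \ref{density}, equal to $1$ near $\Ph(\overline D_{1/2})$ and with $\|\chi\|_{C^3}\le C$. The field $\chi(\Ph)\V+f\,i\nabla\chi(\Ph)$ is equal to $\V$ on $D_{1/2}$. By Lemma \ref{algebra}(1), the integrand of \eqref{ell} reduces there to $\nabla\beta\cdot\nabla\psi$. On $A$ we use \eqref{ellbound}. Proposition \ref{density} therefore yields
\begin{equation}\label{key}
\Big|\int_D\nabla\beta\cdot\nabla\psi\,dx\Big|\le C\|\nabla\beta\|_{L^2(D)}\|\nabla\V\|_{L^2(A')} .
\end{equation}

\textbf{Step 2: Construction of the multiplier.} The field $\V$ depends linearly on $\psi$. By \eqref{key} and the Riesz representation theorem, there is $\Xi\in L^2(\R^2,\Hq^2)$, vanishing outside $A'$, such that $\|\Xi\|_{L^2}\le C\|\nabla\beta\|_{L^2(D)}$ and
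\[
\int\nabla\beta\cdot\nabla\psi\,dx=\int\big\langle\Xi,\G(\psi\,i\partial_2\Ph)\big\rangle\,dx\qquad\text{for all }\psi\in C_c^\infty(D_{1/4}).
\]
Let $\xi=\G^*\Xi\in L^2(\R^2,\Hq)$. Then $-\Delta\beta=\s{\xi}{i\partial_2\Ph}$ in $D_{1/4}$. For all $v\in C_c^\infty(D_{1/4},\Hq)$ we also have
\[
\int\s{\xi}{\D_Nv}\,dx=\int\s{\Xi}{\nabla v}\,dx=0 .
\]
This means that $\partial_2\xi+\partial_1(N\xi)=0$ in $D_{1/4}$, or equivalently $\partial_2(i\xi)=\partial_1(Ni\xi)$. So there is $\Ps\in W^{1,2}(D_{1/4})$ with $\partial_1\Ps=i\xi$ and $\partial_2\Ps=Ni\xi$. It satisfies
\[
\D_N\Ps=0,\qquad \Delta\beta=\s{\partial_1\Ps}{\partial_2\Ph},\qquad \|\nabla\Ps\|_{L^2(D_{1/4})}\le C\|\nabla\beta\|_{L^2(D)} .
\]
Together with \eqref{second}, this gives the system \eqref{system}.

\textbf{Step 3: Conclusion.} Let $E=\|\nabla\beta\|_{L^2(D)}\le C$. By Lemma \ref{linear}, $|\nabla\Ps|\le CE$ locally in $D_{1/4}$. Thus $|\Delta\beta|\le CE$, and $\nabla\beta$ is locally bounded by $CE$ in $C^{0,1/2}$.

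The last two equations of \eqref{system} are linear in $\Ph$ and $\Ps$. If $\nabla\beta$ is locally bounded by $CE$ in $C^{m,1/2}$, elliptic estimates for these equations bound $\nabla\Ph$ by $C$ and $\nabla\Ps$ by $CE$ in $C^{m+1,1/2}$. The first equation then bounds $\nabla\beta$ by $CE$ in $C^{m+2,1/2}$. Theorem \ref{tb} follows by induction.

Smooth solutions of the analytic elliptic system \eqref{system} are real-analytic \cite{morrey}. Near any point of an arbitrary Hamiltonian Willmore weak immersion, the map $r^{-1}\Ph(x_0+r\,\cdot\,)$ satisfies \eqref{small} for a fixed $M$ and all small $r$. Together with Proposition \ref{conservation}, this proves Theorem \ref{ta}.
\end{proof}

\section{The energy identity}

From now on all immersions are smooth and conformal. We write $\mu=|\II|_g^2\,d\mathrm{vol}_g$.

\subsection{Local estimates in the necks}

\begin{lemma}\label{local}
There is $\e_2>0$ with the following property. If $\Ph:D\to\C^2$ is Hamiltonian Willmore, $\mu(D)\le\e_2$ and $\|\nabla\lambda\|_{L^1(D)}\le M$, then for all $m\ge1$ we have on $D_{1/4}$
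\[
|\nabla^m\lambda|+e^{-\lambda}|\nabla^m\Ph|\le C(m,M),\qquad |\nabla^m\beta|\le C(m,M)\|\nabla\beta\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
We use the following theorem of M\"uller--\v{S}ver\'ak and H\'elein (\cite{mullersverak}, \cite[Chapter 5]{helein}). If $\mu(D)$ is smaller than a universal constant, then $\lambda=\lambda_0+\lambda_1$, where $\lambda_1$ is harmonic and $\|\lambda_0\|_{L^\infty(D)}+\|\nabla\lambda_0\|_{L^2(D)}\le C\mu(D)$.

It follows that $|\nabla\lambda_1|\le C(M)$ on $D_{1/2}$. Moreover $|\nabla^2\Ph|\le Ce^\lambda(|\nabla\lambda|+e^\lambda|\II|_g)$. Hence, if $\e_2$ is a small universal constant, there is $r=r(M)>0$ such that for all $x_0\in D_{1/4}$, a dilate of $\Ph(x_0+r\,\cdot\,)$ satisfies \eqref{small} with $1$ in place of $M$. We conclude by Theorem \ref{tb}.
\end{proof}

On a cylinder $I\times S^1$, where $S^1=\R/2\pi\mathbb{Z}$, we use the conformal coordinates $(s,\vartheta)$, and $\lambda$ refers to these coordinates. We shall assume that
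\begin{equation}\label{neckhyp}
\mu(I\times S^1)\le\e\qquad\text{and}\qquad\|\nabla\lambda\|_{L^1([s,s+1]\times S^1)}\le M\quad\text{whenever }[s,s+1]\subset I .
\end{equation}

\begin{lemma}\label{shape}
For all $M,\tau>0$ there are $\e,J>0$ with the following property. If a Hamiltonian Willmore immersion satisfies \eqref{neckhyp} with $I=[-J,J]$, then there is an integer $\theta\ne0$ such that $|\partial_s\lambda-\theta|+|\nabla R|\le\tau$ on $\{0\}\times S^1$.
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\e\to0$ and $J\to\infty$. By Lemma \ref{local}, after translations and dilations a subsequence converges in $C^\infty_{\mathrm{loc}}(\R\times S^1)$ to an immersion with $\II=0$ and with $\nabla\lambda$ bounded. The limit is a holomorphic function $F$ of $w=s+i\vartheta$ with values in a plane, so $R$ is constant.

The function $\lambda=\log|F'|$ is harmonic and periodic, and it has bounded gradient. Hence $F'=ce^{\theta w}$ with $\theta\in\R$. The periodicity of $F'$ gives $\theta\in\mathbb{Z}$, and that of $F$ gives $\theta\ne0$. This is a contradiction.
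\end{proof}

\subsection{Estimate of the neck energy}

\begin{prop}\label{neck}
For every $M>0$ there are $\e,J,C>0$ with the following property. Let $\Ph$ be a Hamiltonian Willmore immersion of a disc, and let $L\ge4$. Suppose that a concentric annulus in this disc, identified with $[-J,L+J]\times S^1$, satisfies \eqref{neckhyp}. Define
\[
\delta(s)=\|\nabla\beta\|_{L^2([s-1,s+1]\times S^1)},\qquad \delta_*=\sup_{0\le s\le L}e^{-\min(s,L-s)/4}\,\delta(s).
\]
Then $\|\nabla\beta\|_{L^2([0,L]\times S^1)}\le C\delta_*$.
\end{prop}

\begin{proof}
Write $Z=[0,L]\times S^1$ and $E=\|\nabla\beta\|_{L^2(Z)}$. We fix a small $\tau\le1/4$ and choose $\e$ and $J$ so that Lemmas \ref{local} and \ref{shape} apply at every point of $[-2,L+2]\times S^1$. By continuity, the integer $\theta$ does not depend on $s$. Changing $(s,\vartheta)$ into $(L-s,-\vartheta)$ if necessary, we may assume $\theta\ge1$. Then $\rho(s)=e^{\lambda(s,0)}$ satisfies
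\begin{equation}\label{growth}
C^{-1}\rho(s)\le e^{\lambda(s,\vartheta)}\le C\rho(s),\qquad \rho(s')\ge e^{(s'-s)/2}\rho(s)\quad\text{for }s'\ge s .
\end{equation}

\textbf{Step 1: Size of the multiplier.} Let $\phi$ and $\Ps$ be given on the whole disc by Proposition \ref{conservation}, and normalise them by $\phi(L,0)=0$ and $\Ps(L,0)=0$. By \eqref{EL} and Lemma \ref{local},
\[
|\nabla\phi|=|\gamma|\le C\delta(s)\rho(s)^{-2}\qquad\text{on }Z .
\]
We have $\delta(s)\le e^{s/4}\delta_*$. Integrating from $s=L$ and using \eqref{growth}, we find $|\phi|\le C\delta_*e^{s/4}\rho^{-2}$. Then \eqref{psi2} gives $|\nabla\Ps|\le C\delta_*e^{s/4}\rho^{-1}$ on $Z$. On the circle $s=L$, both bounds hold without the factor $e^{s/4}$, because $\delta(L)\le\delta_*$. One more integration yields
\begin{equation}\label{boundary}
|\Ps|\,|\nabla\Ph|\le C\delta_*\qquad\text{on }\partial Z .
\end{equation}

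\textbf{Step 2: The test variation.} The angle $\beta$ is real-valued on the disc. Cutting it off towards its mean values on $[1,2]\times S^1$ and $[L-2,L-1]\times S^1$, we obtain a smooth function $\psi$ on $\R\times S^1$. It is equal to $\beta$ for $2\le s\le L-2$, and it is constant on each of the sets $\{s\le1\}$ and $\{s\ge L-1\}$. By the Poincar\'e inequality,
\begin{equation}\label{psitest}
\int_Z\nabla\beta\cdot\nabla\psi\,dx\ge E^2-C\delta_*^2,\qquad \|\nabla\psi\|_{L^2}\le E+C\delta_* .
\end{equation}

The oscillation of $R$ on $[-2,-1]\times S^1$ and on $[L+1,L+2]\times S^1$ is at most $C\tau$. So $R$ extends from $[-1,L+1]\times S^1$ to an $S^2$-valued map on $\R\times S^1$, constant near each end, with Dirichlet energy at most $C(\e+\tau^2)$. For $\tau$ and $\e$ small, Lemma \ref{CR} applies to this extension, seen as a map on $\C$.

Equation \eqref{eqa} expresses that a $1$-form is closed, so it is conformally invariant. It therefore has a solution $a$ with $\|\nabla a\|_{L^2}\le C\|\nabla\psi\|_{L^2}$, and the form $\sigma$ of \eqref{sigma} is closed near $Z$. Within distance $1$ of a boundary circle $\Gamma$ of $Z$ we have $\D_Ra=0$. Lemma \ref{CR}(2), applied after a dilation of $\C$, then gives a constant $q_\Gamma\in\Hq$ with
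\begin{equation}\label{osc}
|a-q_\Gamma|\le C\|\nabla\psi\|_{L^2}\qquad\text{on }\Gamma .
\end{equation}

\textbf{Step 3: Reduction to boundary terms.} Lemma \ref{algebra}(2) and \eqref{psi1} give $\langle i\,d\Ps\wedge\sigma\rangle=\psi\,\Delta\beta\,dx$. As $\sigma$ is closed, Stokes' theorem yields
\begin{equation}\label{stokes}
\int_Z\nabla\beta\cdot\nabla\psi\,dx=\int_{\partial Z}\Big(\psi*d\beta-\s{i\Ps}{\sigma}\Big).
\end{equation}
Let $c_\Gamma$ be the constant value of $\psi$ on $\Gamma$. The form $\sigma_\Gamma=d\Ph\,q_\Gamma+\frac12c_\Gamma\,i\,d\Ph$ is defined and closed on the whole disc. By Lemma \ref{algebra}(2) again, the form $c_\Gamma*d\beta-\s{i\Ps}{\sigma_\Gamma}$ is closed on the disc, so its integral over $\Gamma$ vanishes. Subtracting these integrals from \eqref{stokes}, we get
\[
\int_Z\nabla\beta\cdot\nabla\psi\,dx=-\sum_{\Gamma\subset\partial Z}\int_\Gamma\big\langle i\Ps,d\Ph\,(a-q_\Gamma)\big\rangle .
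\]
By \eqref{boundary}, \eqref{psitest} and \eqref{osc}, we conclude that $E^2-C\delta_*^2\le C\delta_*(E+\delta_*)$. Hence $E\le C\delta_*$.
\end{proof}

\subsection{Proof of Theorem \ref{tc}}

\begin{proof}
\textbf{Step 1: Convergence away from finitely many points.} Up to a subsequence and to diffeomorphisms, $g_k=e^{2u_k}h_k$, where the metrics $h_k$ have constant curvature and converge smoothly. We use conformal charts of $h_k$ which also converge smoothly.

By the Gauss equation, $\mu_k(\Sigma)=4W(\Ph_k)-4\pi\chi(\Sigma)$ is bounded. The Liouville equation then shows that $\Delta_{h_k}u_k$ is bounded in $L^1$. The gradient of the Green function of $h_k$ is bounded by $C/\mathrm{dist}$. Hence, in our charts,
\begin{equation}\label{morreybound}
\|\nabla\lambda_k\|_{L^1(D_r(x))}\le Cr
\end{equation}
for all discs. This bound is invariant under dilations. It implies the second condition of \eqref{neckhyp} on all round annuli, with a uniform $M$. Fix $\e\le\e_2$ as in Proposition \ref{neck} for this $M$.

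We may assume that $\mu_k$ converges weakly to a measure $\mu_\infty$. Let $S_0$ be the finite set of its atoms of mass at least $\e$. By Lemma \ref{local}, we obtain (1) along a subsequence. The limit solves \eqref{EL}.

\textbf{Step 2: Extraction of a bubble.} We proceed as for harmonic maps \cite{parker}. Let $p\in S_0$ be an atom of mass $m$, and choose $r_0$ with $\mu_\infty(\overline D_{r_0}(p))<m+\e/4$. Let $D_{r_k}(x_k)\subset D_{r_0}(p)$ be a disc of least radius among those of $\mu_k$-mass $m-\e/2$. Then $r_k\to0$ and $x_k\to p$. For large $k$,
\begin{equation}\label{smallneck}
\mu_k\big(D_{r_0/2}(x_k)\setminus D_{r_k}(x_k)\big)\le3\e/4 .
\end{equation}

Along a subsequence, the measures associated with $\Ph_k(x_k+r_k\,\cdot\,)$ converge locally weakly on $\C$. As $r_k$ is minimal, all atoms of the limit have mass at most $m-\e/2$. Let $S$ be the finite set of atoms of mass at least $\e$. By Lemma \ref{local} and \eqref{morreybound}, these maps converge in $C^\infty_{\mathrm{loc}}(\C\setminus S)$, after translations and dilations and along a subsequence. The limit $\vec B$ is a Hamiltonian Willmore immersion of finite energy.

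\textbf{Step 3: No energy remains in the neck.} For small fixed $r>0$ and large $k$, \eqref{smallneck} allows us to apply Proposition \ref{neck} to $Z_k(r)=D_r(x_k)\setminus D_{r_k/r}(x_k)$. The functions $\delta(s)$ are uniformly bounded. Within any fixed distance of the two ends of the cylinder, the rescaled maps converge smoothly to $\Ph_\infty$ and to $\vec B$ respectively. The exponential weight in $\delta_*$ therefore gives
\[
\limsup_{k\to\infty}W\big(\Ph_k|_{Z_k(r)}\big)\le C\,W\big(\Ph_\infty|_{D_{3r}(p)\setminus\{p\}}\big)+C\,W\big(\vec B|_{\C\setminus D_{1/(3r)}}\big).
\]
The right-hand side tends to $0$ as $r\to0$. So the Willmore energy which concentrates at $p$ is $W(\vec B)$ plus the energy which concentrates, for the rescaled sequence, at the points of $S$.

We repeat Steps 2 and 3 at each point of $S$. The masses of the atoms drop by at least $\e/2$ at each generation, so the process stops after finitely many steps. This proves (2) and (3).
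\end{proof}

\section{Explicit critical tori which are not Willmore}

\begin{proof}[Proof of Theorem \ref{td}]
\textbf{Step 1: The Willmore operator of a Lagrangian surface.} Let $(e_1,e_2)$ be an orthonormal frame. By \cite{weiner}, the $L^2$ gradient of $W$ among all immersions is
\[
\vec W=\Delta_g^\perp\vH+\s{\II(e_k,e_l)}{\vH}\,\II(e_k,e_l)-2|\vH|^2\vH .
\]
The map $i\,d\Ph$ is a parallel isometry from the tangent bundle to the normal bundle. The rough Laplacian of $d\beta$ is $d\Delta_g\beta+K_g\,d\beta$. The Gauss equation reads $C_{pkl}C_{qkl}=C(e_p,e_q,\nabla_g\beta)-K_g\delta_{pq}$. With \eqref{energy}, these identities give $2\vec W=i\,d\Ph(\gamma^\sharp)$.

Thus $\Ph$ is Willmore if and only if $\gamma=0$. The velocity $\V$ of a Lagrangian deformation has $\s{\V}{i\,d\Ph}$ closed. So $\Ph$ is critical under all such deformations if $\gamma$ is $L^2$-orthogonal to all closed $1$-forms.

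\textbf{Step 2: Explicit computation.} For the map \eqref{torus}, the vectors $\partial_x\Ph$ and $\partial_y\Ph$ are orthogonal for the Hermitian product. Setting $E(y)=m\cos^2y+n\sin^2y$, we find
\begin{gather*}
g=E\Big(dx^2+\frac{dy^2}{mn}\Big),\qquad \beta=(m+n)x+\frac\pi2,\\
C(\partial_x,\partial_x,\,\cdot\,)=(m^2\cos^2y+n^2\sin^2y)\,dx .
\end{gather*}
Hence $\Delta_g\beta=0$ and $\nabla_g\beta=(m+n)E^{-1}\partial_x$. It follows that
\[
\gamma=\frac{(m+n)^2(m-n)}{2}\,\frac{m\cos^2y-n\sin^2y}{E^2}\,dx=\frac{(m+n)^2(m-n)}{2}\,\frac{d}{dy}\Big(\frac{\sin y\cos y}{E}\Big)\,dx .
\]
This form is not zero, since $m\ne n$. On the other hand, it is a constant multiple of $*d\big(E^{-1}\sin y\cos y\big)$, so it is orthogonal to every closed $1$-form.
\end{proof}

\section{Appendix}

\subsection{Estimates for Cauchy--Riemann operators with critical coefficients}

We denote by $\mathcal E_p\subset L^p(\R^2,\Hq^2)$ the closed subspace of gradients $\nabla u$ of maps $u\in W^{1,p}_{\mathrm{loc}}(\R^2,\Hq)$.

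\begin{lemma}\label{CR}
There is $\e_1>0$ such that the following statements hold for every $S:\R^2\to S^2\subset\mathrm{Im}\,\Hq$ with $\|\nabla S\|_{L^2(\R^2)}\le\e_1$. The constants do not depend on $S$.
\begin{itemize}
\item[(1)] For $p\in\{4/3,2,4\}$, the map $\nabla u\mapsto\D_Su$ is an isomorphism from $\mathcal E_p$ onto $L^p(\R^2,\Hq)$. The three inverses $\G$ are bounded and agree on their common domains.
\item[(2)] If $\Omega'\Subset\Omega\subset\R^2$, $u\in W^{1,4/3}(\Omega,\Hq)$ and $\D_Su\in L^4(\Omega)$, then
\[
\|u\|_{W^{1,4}(\Omega')}\le C(\Omega,\Omega')\big(\|\D_Su\|_{L^4(\Omega)}+\|u\|_{W^{1,4/3}(\Omega)}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: Two small operators.} Let $\Pi$ be the Helmholtz projection onto $\mathcal E_p$. Set $*(w_1,w_2)=(-w_2,w_1)$ and $\mathcal J=S*$. Then $\mathcal J^2=1$. As $*$ exchanges the ranges of $\Pi$ and $1-\Pi$, we have
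\[
\Pi\mathcal J\Pi=[\Pi,S]*\Pi,\qquad (1-\Pi)\mathcal J(1-\Pi)=-[\Pi,S]*(1-\Pi).
\]
The entries of $\Pi$ are products of two Riesz transforms. By the theorem of Coifman--Rochberg--Weiss \cite{crw}, the norm of $[\Pi,S]$ on $L^p$ is at most $C_p\|S\|_{\mathrm{BMO}}\le C_p\|\nabla S\|_{L^2}$ for $1<p<\infty$. We choose $\e_1$ so that both operators above have norm at most $1/2$ for the three exponents.

\textbf{Step 2: Inversion.} The equation $\D_Su=F$ is equivalent to $(1-\mathcal J)\nabla u=\mathbf F$, where $\mathbf F=(SF,F)$ satisfies $\mathcal J\mathbf F=-\mathbf F$. Applying $\Pi$, we see that the only possible solution in $\mathcal E_p$ is
\[
w=\sum_{m\ge0}(\Pi\mathcal J\Pi)^m\,\Pi\mathbf F .
\]
Conversely, for this $w$ the remainder $r=(1-\mathcal J)w-\mathbf F$ satisfies $\Pi r=0$ and $\mathcal Jr=-r$. Hence $r=-(1-\Pi)\mathcal J(1-\Pi)r$, and so $r=0$. The series does not depend on $p$, and (1) follows.

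\textbf{Step 3: Localisation.} Let $\eta\in C_c^\infty(\Omega)$ be equal to $1$ on $\Omega'$. By the Sobolev embedding, $u\in L^4_{\mathrm{loc}}(\Omega)$. Hence
\[
\D_S(\eta u)=\eta\,\D_Su+\partial_2\eta\,u-\partial_1\eta\,Su\in L^{4/3}\cap L^4(\R^2).
\]
By uniqueness in $\mathcal E_{4/3}$, we have $\nabla(\eta u)=\G\,\D_S(\eta u)$. The bound for $\G$ on $L^4$ gives (2).
\end{proof}

\end{document}
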